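\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Point}[Lemma]{}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\alg}{{\rm alg}}
\newcommand{\sep}{{\rm sep}}
\newcommand{\nr}{{\rm nr}}
\newcommand{\hh}{\hat h}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
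\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Lehmer's problem for Drinfeld modules\\ with a supersingular place}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Denis~\cite{Denis} asked whether the canonical height of a non-torsion point of degree $d$ on a Drinfeld module is at least $c/d$. Bounds which come within a factor $d^{\epsilon}$ of this are known for modules with complex multiplication and for modules with a large supply of supersingular primes.

We show that one supersingular place is enough. For a Drinfeld module with such a place, of any rank and over any finite constant field, the height is at least $c\,d^{-1}\exp(-C\sqrt{\log d}\,)$ at every non-torsion point, separable or not. So the optimal exponent is $1$. The hypothesis is satisfied by almost all modules of rank two over $\BF_q(\theta)$. We deduce the result from the same bound for rational maps over global function fields with purely inseparable good reduction at one place.
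\end{abstract}

\section{Introduction}

In \cite{Denis} L.~Denis attaches a canonical height to every Drinfeld module and poses the analog of Lehmer's problem for it. Let $A$ be the ring of functions regular outside one closed point on a smooth projective, geometrically irreducible curve over a finite field $\BF_q$ of characteristic $p$. Let $K$ be a finite extension of the fraction field of $A$, and let $\phi$ be a Drinfeld $A$-module of rank $r$ over $K$; see \cite[Chapter~4]{Goss}. Thus every $a\in A\smallsetminus\{0\}$ acts on $K^\alg$ by an additive polynomial $\phi_a=aX+\ldots\in K[X]$ of degree $\#(A/aA)^r$. If $h$ is the Weil height and $a$ is non-constant, the limit
\[
\hh_\phi(x)\;:=\;\lim_{n\to\infty}\frac{h(\phi_{a^n}(x))}{\deg\phi_{a^n}}
\]
exists and is independent of $a$. It vanishes exactly on the torsion points. The Lehmer conjecture for $\phi$ predicts a constant $c>0$ with
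\begin{equation}\label{EqLehmer}
\hh_\phi(x)\;\ge\;\frac{c}{d}\,,\qquad d:=[K(x):K]\,,
\end{equation}
for all non-torsion $x\in K^\alg$. For separable points of the Carlitz module Denis obtains \eqref{EqLehmer} up to the factor $(\log d/\log\log d)^3$ which is familiar from Dobrowolski's theorem \cite{Dobrowolski}. Demangos~\cite{Demangos} proves bounds of Dobrowolski type for modules which have complex multiplication or sufficiently many supersingular primes of large degree. Ghioca~\cite{Ghioca} proves bounds polynomial in $1/d$ under local hypotheses. Bosser and Galateau~\cite{BG} give a polynomial bound, with an exponent larger than $1$, for all modules, and a bound of Dobrowolski type in the case of complex multiplication. Points in abelian extensions were treated by David and Pacheco~\cite{DP}.

The arguments of Dobrowolski type require a lift of Frobenius at a number of places that grows with $d$. For a module without complex multiplication this amounts to a strong hypothesis on its supersingular primes. In this article we reach the exponent $1+\epsilon$ with a single place, which stays fixed as $d$ grows. The argument makes no use of the group law, and so we formulate the hypothesis also for rational maps. For a place $v$ of $K$ we write $\CO_v\subset K$ for its local ring, $\BF_v$ for its residue field, and $q_v:=\#\BF_v$.

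\begin{Definition}\label{DefType}
\begin{enumerate}
\item Let $v$ lie above a maximal ideal $\Fp\subset A$. The module $\phi$ is \emph{supersingular at $v$} if all $\phi_a$ with $a\ne0$ lie in $\CO_v[X]$ and have their leading coefficient in $\CO_v^\times$, and if the reduction of $\phi$ has no non-zero $\Fp$-torsion point in $\BF_v^\alg$.
\item A rational map $f\colon\BP^1_K\to\BP^1_K$ of degree $D\ge2$ is \emph{of Frobenius type at $v$} if $f=(F_0:F_1)$ for forms $F_0,F_1\in\CO_v[X_0,X_1]$ of degree $D$ whose reductions have no common zero in $\BP^1(\BF_v^\alg)$ and define a purely inseparable map.
\end{enumerate}
\end{Definition}

The idea is easiest to see when $f$ reduces to $z\mapsto z^D$ for a power $D$ of $q_v$, and $K(x)$ is unramified at $v$. The set of residue classes occupied by the conjugates of $x$ is stable under Frobenius. Hence the conjugates of every iterate $f^j(x)$ occupy the same classes. Moreover, $f$ contracts each class, and every iteration adds at least $1$ to the valuation of a difference. Consider the conjugates of $f^\ell(x),\ldots,f^{2\ell}(x)$. Each of them is congruent to $\ell$ others modulo $v^\ell$, and so contributes about $\ell^2$ to the valuation of the discriminant of this set. The other places take back only $O(\log d)$ per point, apart from a term involving the heights. The heights have grown by the factor $D^{2\ell}$. Since the gain is quadratic in $\ell$, one may take $\ell$ of size $\sqrt{\log d}$, and then $D^{2\ell}=d^{o(1)}$. What remains is to allow ramification, inseparability, and conjugates which merge under iteration. All three are handled by one choice of the iterate at which the set begins.

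The proof permits us to measure the degree over certain infinite extensions of $K$.

\begin{Definition}\label{DefCentral}
A Galois extension $L/K$, possibly infinite, is \emph{central at $v$} if it is unramified at $v$ and some positive power of a Frobenius element at $v$ lies in the center of $\Gal(L/K)$.
\end{Definition}

Examples are $K$ itself and every abelian extension unramified at $v$. Our result on Drinfeld modules is the following

\begin{Theorem}\label{ThmDrinfeld}
Let $\phi$ be a Drinfeld $A$-module over $K$ which is supersingular at a place $v$. There are constants $c,C>0$ such that every non-torsion point $x\in K^\alg$ satisfies
\[
\hh_\phi(x)\;\ge\;\frac{c}{d}\,\exp\Bigl(-C\sqrt{\log d_\sep}\,\Bigr)\,,
\]
where $d$ and $d_\sep$ are the degree and the separable degree of $K(x)$ over $K$. In particular $\hh_\phi(x)\ge c_\epsilon\,d^{-1-\epsilon}$ for every $\epsilon>0$. The inequality remains true if $d$ and $d_\sep$ denote the degrees of $L(x)$ over $L$, where $L$ is generated by the maximal abelian extension of $K$ unramified at $v$ and by all torsion points of $\phi$ of order prime to $\Fp$.
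\end{Theorem}

It is a consequence of the next theorem. There $\hh_f(x):=\lim_n h(f^n(x))/(\deg f)^n$ is the canonical height of Call and Silverman~\cite{CS}. The inequality $\hh_f(x)\ge c/d$ is the function field case of the dynamical Lehmer conjecture \cite[Conjecture~3.25]{Silverman}.

\begin{Theorem}\label{ThmMaps}
Let $K$ be a global function field, let $f\colon\BP^1_K\to\BP^1_K$ be of Frobenius type at a place $v$, and let $L/K$ be central at $v$. There are constants $c,C>0$ such that every $x\in\BP^1(K^\alg)$ which is not preperiodic for $f$ satisfies
\[
\hh_f(x)\;\ge\;\frac{c}{[L(x):L]}\,\exp\Bigl(-C\sqrt{\log\,[L(x):L]_\sep}\,\Bigr)\,.
\]
\end{Theorem}

The constants are made explicit in Theorem~\ref{ThmExplicit}. The exponent $1$ cannot be lowered. Indeed, let $x_0\in\BP^1(K)$ have positive height and let $f^n(x_n)=x_0$. Then $[K(x_n):K]\cdot\hh_f(x_n)\le\hh_f(x_0)$, and the degrees tend to infinity by Northcott's theorem.

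\begin{Remark}
We do not prove \eqref{EqLehmer} itself, and we prove nothing about modules which have no supersingular place over any finite extension of $K$. Such modules exist already in rank two by Poonen~\cite{Poonen}. On the other hand, for the bound over $K$ it suffices that $\phi$ becomes isomorphic over a finite extension $K'$ to a module which is supersingular at one place. This is because the passage to $K'$ multiplies heights by $[K':K]$ and increases neither $d$ nor $d_\sep$.
\end{Remark}

Several ingredients of the proof come from earlier work. The determinant form of Dobrowolski's method is due to Cantor and Straus~\cite{CantorStraus}. Bases made of products of iterates, and the resulting error term $N\log N$ for $N$ points, are due to Baker~\cite{Baker} and Benedetto~\cite{Benedetto}. A single supersingular prime together with a central power of Frobenius was used by Habegger~\cite{Habegger} to prove a Bogomolov property. Amoroso, David and Zannier~\cite{ADZ} sharpen a congruence by raising it repeatedly to the $p$-th power, and a congruence between the conjugates of consecutive iterates is the arithmetic input of Dimitrov~\cite{Dimitrov}. The closest recent work known to us is that of Mello~\cite{Mello}, who proves lower bounds of Dobrowolski type for polynomials of Frobenius type over number fields; we have borrowed this name from him. See also Habegger and Schmidt~\cite{HS} for the dynamical Lehmer problem over number fields. No theorem of these papers is needed below.

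The article is organized as follows. Section~\ref{SectExamples} gives examples and one numerical bound. In Section~\ref{SectHeights} we bound the $v$-adic proximity of a finite set of points in terms of their heights. In Section~\ref{SectLocal} we study a map of Frobenius type on the residue classes at $v$. In Section~\ref{SectProof} we construct the set of points and prove both theorems. Appendix~\ref{Appendix} contains two standard facts.

\section{Drinfeld Modules over $\BF_q(\theta)$}\label{SectExamples}

Let $A=\BF_q[t]$ and $K=\BF_q(\theta)$, where $t$ is identified with $\theta$, and write $\tau$ for $X^q$. A Drinfeld module of rank $r$ with polynomial coefficients is given by
\[
\phi_t\;=\;\theta+g_1\tau+\ldots+g_r\tau^r\,,\qquad g_i\in\BF_q[\theta]\,,\quad g_r\ne0\,.
\]
We recall a well known source of supersingular places.

\begin{Lemma}\label{LemSS}
Let $P\in\BF_q[\theta]$ be irreducible of degree prime to $r$. If $P$ divides $g_1,\ldots,g_{r-1}$ and does not divide $g_r$, then $\phi$ is supersingular at $P$.
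\end{Lemma}

\begin{proof}
The reduction $\bar\phi$ has rank $r$. The lowest power of $\tau$ in $\bar\phi_P$ is $\tau^{H\deg P}$, where $H$ with $1\le H\le r$ is the height of $\bar\phi$; see \cite[\S\,4.5]{Goss}. Since $\bar\phi_t$ is a polynomial in $\tau^r$, so is $\bar\phi_P$. Hence $r$ divides $H\deg P$, and $H=r$. Thus $\bar\phi_P$ is a monomial.
\end{proof}

\begin{Corollary}
Let $r=2$. Among the pairs $(g_1,g_2)$ of polynomials of degree at most $n$ with $g_2\ne0$, the proportion to which Theorem~\ref{ThmDrinfeld} applies tends to $1$ as $n\to\infty$.
\end{Corollary}

\begin{proof}
Let $\mathcal P$ be a finite set of monic irreducible polynomials of odd degree, and put $|P|:=q^{\deg P}$. By the Chinese remainder theorem, the proportion of pairs for which no $P\in\mathcal P$ satisfies the hypothesis of Lemma~\ref{LemSS} tends to $\prod_{P\in\mathcal P}(1-|P|^{-1}+|P|^{-2})$. This product can be made arbitrarily small, because the sum of $|P|^{-1}$ over all $P$ of odd degree diverges.
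\end{proof}

In every rank, the case $P=\theta$ of the lemma covers a positive proportion of all modules.

\begin{Example}
Let $r\ge2$ and $D:=q^r$, and consider
\[
\phi_t\;=\;\theta+\theta\tau+(\theta+1)\tau^r\,.
\]
At the place $(\theta+1)$ this module has stable reduction of rank one. So it does not have complex multiplication, which would force potentially good reduction. At $v=(\theta)$ the polynomial $f:=\phi_t$ reduces to $X^D$.

We compute the constants $c_w$ of Definition~\ref{DefCF} for $F=\bigl(X_1^Df(X_0/X_1),X_1^D\bigr)$. In this case $H_w(x,1)=\lim_n D^{-n}\log\max\{1,|f^n(x)|_w\}\ge0$ and $H_w(1,0)=\log|\theta+1|_w/(D-1)$. At the finite places $w\ne(\theta+1)$ we have $c_w=0$ by Lemma~\ref{LemLocalHeights}. At the infinite place, $|x|>1$ implies $|f(x)|=q|x|^D$, and so $c_\infty=0$ as well. At $w=(\theta+1)$ put $R:=q^{1/(D-q)}$. For $|x|_w>R$ we have $|f(x)|_w=q^{-1}|x|_w^D>|x|_w$, whence $H_w(x,1)=\log|x|_w-\log q/(D-1)$. It follows that $c_w\le\log R$. The constant $b$ in Theorem~\ref{ThmExplicit} is therefore at most $8(D-1)/(D-q)\le12$. We obtain for every non-torsion point $x$ of degree $d$ over $K$
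\[
\hh_\phi(x)\;\ge\;\frac{\log q}{8\,d}\cdot D^{-29-7\sqrt{\log_Dd}}\,.
\]
\end{Example}

\section{Heights and Proximity}\label{SectHeights}

From now on $K$ is any global function field of characteristic $p$. For a subfield $L\subset K^\alg$ containing $K$ we put $\sG_L:=\Aut(K^\alg/L)$. For each place $w$ of $K$ we fix an embedding of $K^\alg$ into an algebraic closure $K_w^\alg$ of the completion. We extend to it the valuation $w$ with $w(K^\times)=\BZ$ and the absolute value $|\cdot|_w=q_w^{-w(\cdot)}$. The product formula
\begin{equation}\label{EqProduct}
\sum_w\log|\lambda|_w\;=\;0
\end{equation}
holds for every $\lambda\in(K^\alg)^\times$ which is fixed by $\sG_K$, because a power of such a $\lambda$ lies in $K$.

For vectors $y=(y_0,y_1)$ and $z=(z_0,z_1)$ we write $\|y\|_w:=\max\{|y_0|_w,|y_1|_w\}$ and $y\wedge z:=y_0z_1-y_1z_0$. A point $x\in\BP^1$ has the standard representative $\tilde x:=(x,1)$, respectively $\tilde x:=(1,0)$ if $x=\infty$. The Weil height of $x\in\BP^1(K^\alg)$ is
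\[
h(x)\;:=\;\frac1{\#(\sG_Kx)}\sum_w\sum_{y\in\sG_Kx}\log\|\tilde y\|_w\,.
\]

\begin{Definition}
The \emph{proximity at $v$} of two points $y,z\in\BP^1(K_v^\alg)$ is the number $v(y,z)\in[0,\infty]$ given by
\[
q_v^{-v(y,z)}\;=\;\frac{|\tilde y\wedge\tilde z|_v}{\|\tilde y\|_v\,\|\tilde z\|_v}\,.
\]
\end{Definition}

Any other representatives give the same value. The proximity is positive exactly when $y$ and $z$ have the same reduction. It is invariant under $z\mapsto1/z$, and it equals $v(y-z)$ for integral $y,z$. Consequently $v(x,z)\ge\min\{v(x,y),v(y,z)\}$.

\begin{Point}\label{PointSetup}
Until the proof of Theorem~\ref{ThmExplicit} is complete we fix a place $v$, a uniformizer $\pi\in\CO_v$, a power $D\ge2$ of $q_v$, and a pair $F=(F_0,F_1)$ of forms of degree $D$ in $\CO_v[X_0,X_1]$ with
\begin{equation}\label{EqNormalized}
F\;\equiv\;(X_0^D,X_1^D)\pmod\pi\,.
\end{equation}
We put $f:=(F_0:F_1)$ and $\hh:=\hh_f$. By Lemma~\ref{LemIterate} every map of Frobenius type at $v$ has an iterate of this form. The height $\hh$ is $\sG_K$-invariant and satisfies $\hh\circ f=D\,\hh$. By Northcott's theorem it is positive at all points which are not preperiodic.
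\end{Point}

\begin{Definition}\label{DefCF}
Let $F^{(n)}=(F_0^{(n)},F_1^{(n)})$ be the $n$-th iterate of $F$, with $F^{(0)}=(X_0,X_1)$. For a non-zero vector $z\in(K_w^\alg)^2$ put $H_w(z):=\lim_nD^{-n}\log\|F^{(n)}(z)\|_w$, and define
\[
c_w\;:=\;\max\Bigl\{0,\ \sup_z\bigl(\log\|z\|_w-H_w(z)\bigr)\Bigr\}\qquad\text{and}\qquad c_F\;:=\;\sum_wc_w\,.
\]
\end{Definition}

By Lemma~\ref{LemLocalHeights} the number $c_F$ is finite and $H_v=\log\|\cdot\|_v$. The following estimate is a variant of \cite[Theorem~1.1]{Baker}. Under \eqref{EqNormalized} it has a short proof.

\begin{Proposition}\label{PropGlobal}
Let $L/K$ be a finite Galois extension and let $S\subset\BP^1(K^\alg)$ be a $\sG_L$-stable set of $N\ge2$ points. Then
\[
\frac{\log q_v}{[L:K]}\sum_{\eta\in\Gal(L/K)}\ \sum_{\substack{y,z\in\eta S\\ y\ne z}}v(y,z)\;\le\;2(N-1)\sum_{y\in S}\hh(y)\;+\;4(D-1)\,c_F\,N\lceil\log_DN\rceil\,,
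\]
where the inner sum runs over ordered pairs.
\end{Proposition}

\begin{proof}
Put $t:=\lceil\log_DN\rceil$. For $0\le i\le N-1$ write $i=\sum_{s<t}\alpha_sD^s$ and $N-1-i=\sum_{s<t}\beta_sD^s$ with digits in $\{0,\ldots,D-1\}$, and set
\[
G_i\;:=\;\prod_{s=0}^{t-1}\bigl(F_0^{(s)}\bigr)^{\alpha_s}\bigl(F_1^{(s)}\bigr)^{\beta_s}\,.
\]
This is a form of degree $N-1$, and by \eqref{EqNormalized} it is congruent to $X_0^iX_1^{N-1-i}$ modulo $\pi$. Therefore the determinant $\Delta\in K$ of the coefficient matrix of $G_0,\ldots,G_{N-1}$ is a unit at $v$, and in particular non-zero. For points $y_1,\ldots,y_N$ Vandermonde's formula gives
\[
\det\bigl(G_i(\tilde y_j)\bigr)_{i,j}\;=\;\pm\,\Delta\cdot\prod_{j<j'}\tilde y_j\wedge\tilde y_{j'}\,.
\]
At every place $w$ we have $\log\|F^{(s)}(z)\|_w\le H_w(F^{(s)}(z))+c_w=D^sH_w(z)+c_w$. Since $G_i$ has at most $2(D-1)t$ factors, this yields
\[
\log|G_i(z)|_w\;\le\;(N-1)H_w(z)+2(D-1)t\,c_w\,.
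\]
We apply the ultrametric inequality to the determinant formed with the points of $\eta S$. With $\lambda_\eta:=\Delta^2\prod_{y\ne z\in\eta S}\tilde y\wedge\tilde z$, which is non-zero, we find
\begin{equation}\label{EqAtW}
\log|\lambda_\eta|_w\;\le\;2(N-1)\sum_{y\in\eta S}H_w(\tilde y)\;+\;4(D-1)Nt\,c_w\,.
\end{equation}
At $v$ we use instead $|\Delta|_v=1$ and $H_v=\log\|\cdot\|_v$, which give the equality
\begin{equation}\label{EqAtV}
\log|\lambda_\eta|_v\;=\;2(N-1)\sum_{y\in\eta S}H_v(\tilde y)\;-\;\log q_v\sum_{y\ne z\in\eta S}v(y,z)\,.
\end{equation}
Add \eqref{EqAtV} and the inequalities \eqref{EqAtW} for $w\ne v$, and average over $\eta$. The left side is zero by \eqref{EqProduct}, because $\sG_K$ permutes the sets $\eta S$ and so fixes $\prod_\eta\lambda_\eta$. The union of the $\eta S$, counted with multiplicities, consists of full $\sG_K$-orbits. Hence the terms containing the $H_w$ contribute $2(N-1)\sum_{y\in S}\hh(y)$ by Lemma~\ref{LemLocalHeights}(b).
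\end{proof}

\section{Maps of Frobenius Type on Residue Classes}\label{SectLocal}

Let $\BF\subset K^\alg$ be the algebraic closure of $\BF_p$. Reduction identifies $\BF$ with the residue field of $K_v^\alg$. So $\BP^1(K^\alg)$ is the disjoint union of the \emph{residue classes}
\[
B(c)\;:=\;\{y\in\BP^1(K^\alg)\colon v(y,c)>0\}\,,\qquad c\in\BP^1(\BF)\,.
\]
By \eqref{EqNormalized} the map $f$ sends $B(c)$ into $B(c^D)$. As $c\mapsto c^D$ is bijective, points of different classes never have the same image.

\begin{Lemma}\label{LemContraction}
Let $y,z\in\BP^1(K^\alg)$ and $c\in\BP^1(\BF)$.
\begin{enumerate}
\item We have $v(f(y),f(z))\ge\min\{D\,v(y,z),\,1+v(y,z)\}$.
\item We have $v(f(y),c^D)\ge\min\{1,v(y,c)\}$.
\item Suppose that $v(y,z)\ge\delta$ with $0<\delta\le1$, and let $k,\ell\ge0$ be integers. Then $v(f^k(y),f^k(z))\ge\min\{1,D^k\delta\}$. If $D^k\delta\ge D^\ell$, then $v(f^k(y),f^k(z))\ge\ell+1$.
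\end{enumerate}
\end{Lemma}

\begin{proof}
(a) We may assume $v(y,z)>0$. Condition \eqref{EqNormalized} is preserved when the two coordinates are interchanged in the source and in the target. So we may also assume that $y$ and $z$ are integral. Since $D$ is a power of $p$, we have
\[
F(Y,1)\wedge F(Z,1)\;=\;(Y-Z)^D+\pi\,R(Y,Z)\qquad\text{with}\quad R\in\CO_v[Y,Z]\,.
\]
The polynomial $R$ vanishes for $Y=Z$ and hence is divisible by $Y-Z$ in $\CO_v[Y,Z]$. The claim follows, because $F(y,1)$ and $F(z,1)$ have norm $1$.

\smallskip\noindent
(b) By (a) we have $v(f(y),f(c))\ge v(y,c)$, and by \eqref{EqNormalized} we have $v(f(c),c^D)\ge1$.

\smallskip\noindent
(c) The first assertion follows from (a) by induction on $k$. If $D^k\delta\ge D^\ell$, then $k\ge\ell$, and the proximity after $k-\ell$ steps is at least $1$. From then on each step increases it by at least $1$, again by (a).
\end{proof}

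The next lemma says that a point can be far from the constant in its residue class only if it is highly inseparable or shares the class with many of its conjugates.

\begin{Lemma}\label{LemDistance}
Let $L/K$ be a Galois extension which is unramified at $v$. Let $y\in B(c)$, let $e$ be the inseparability degree of $L(y)$ over $L$, and put $m:=\#\bigl(\sG_Ly\cap B(c)\bigr)$. Then $v(y,c)\ge\frac1{em}$.
\end{Lemma}

\begin{proof}
After replacing $y$ by $1/y$ if necessary, we may assume that $y$ is integral. The maximal unramified extension $K_v^\nr$ of $K_v$ contains $L$ and $\BF$. The conjugates of $y$ over $K_v^\nr$ lie in $\sG_Ly$ and have the same reduction as $y$, so there are at most $m$ of them. Moreover, $y^e$ is separable over $K_v^\nr$. Thus $[K_v^\nr(y):K_v^\nr]\le em$, and every positive value of $v$ on $K_v^\nr(y)$ is at least $\frac1{em}$. This applies to $y-c$.
\end{proof}

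\begin{Point}\label{PointRho}
We fix an automorphism of $K_v^\alg$ over $K_v$ which induces $c\mapsto c^D$ on $\BF$. It exists because $D$ is a power of $q_v$. Its restriction $\rho\in\sG_K$ preserves the proximity and commutes with $f$. By Lemma~\ref{LemContraction}(b) the map
\[
g\;:=\;f\circ\rho^{-1}\colon\;\BP^1(K^\alg)\longrightarrow\BP^1(K^\alg)
\]
satisfies
\begin{equation}\label{EqG}
v(g(y),c)\;\ge\;\min\{1,v(y,c)\}\qquad\text{for all }c\in\BP^1(\BF)\,.
\end{equation}
So $g$ maps every residue class into itself, while it multiplies $\hh$ by $D$.
\end{Point}

\section{Lower Bounds for the Canonical Height}\label{SectProof}

\begin{Point}\label{PointS}
We keep the notation of \ref{PointSetup} and \ref{PointRho}. Let $L/K$ be a finite Galois extension unramified at $v$, and let $x\in\BP^1(K^\alg)$ be a point which is not preperiodic. Put
\[
O\;:=\;\sG_Lx\,,\qquad n_j\;:=\;\#f^j(O)\,,\qquad d\;:=\;[L(x):L]\;=\;e\,n_0\,,
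\]
where $e$ is the inseparability degree. The sequence $n_j$ is non-increasing. Since $\sG_L$ acts transitively on $O$, all fibers of $f^j\colon O\to f^j(O)$ have $n_0/n_j$ elements. We measure the progress of the iteration by
\begin{equation}\label{EqMu}
\mu_j\;:=\;\frac{D^jn_j}{d}\,,\qquad\text{so that}\qquad\sum_{y\in f^j(O)}\hh(y)\;=\;\mu_j\cdot d\,\hh(x)\,.
\end{equation}
Then $\mu_0\le1$ and $\mu_{j+1}\le D\mu_j$, and $\mu_j\ge D^j/d$ tends to infinity.

Fix an integer $\ell\ge1$ and let $k$ be the least index with $\mu_k\ge\ell^2D^\ell$. Then $k\ge1$ and
\begin{equation}\label{EqK}
\ell^2D^\ell\;\le\;\mu_k\;<\;\ell^2D^{\ell+1}\,.
\end{equation}
We define
\[
S_j\;:=\;f^k\bigl(g^j(O)\bigr)\;=\;\rho^{-j}f^{k+j}(O)\quad\text{for }0\le j\le\ell\,,\qquad\text{and}\qquad S(x)\;:=\;S_0\cup\ldots\cup S_\ell\,.
\]
Each $S_j$ is a $\sG_L$-orbit, because $\sG_L$ is normal in $\sG_K$. Its points have height $D^{k+j}\hh(x)$. As $\hh(x)>0$, the $S_j$ are pairwise disjoint. From \eqref{EqMu} and \eqref{EqK} we obtain
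\begin{equation}\label{EqSize}
2\;\le\;\#S(x)\;\le\;(\ell+1)n_0\qquad\text{and}\qquad\sum_{y\in S(x)}\hh(y)\;\le\;2D^\ell\mu_k\,d\,\hh(x)\;\le\;2\ell^2D^{2\ell+1}d\,\hh(x)\,.
\end{equation}
\end{Point}

The index $k$ may be large, but by \eqref{EqSize} this has no effect on the total height. The point of the construction is the following

\begin{Proposition}\label{PropLocal}
Every $y\in S(x)$ satisfies $\displaystyle\sum_{z\in S(x)\smallsetminus\{y\}}v(y,z)\;\ge\;\ell^2$.
\end{Proposition}

\begin{proof}
Let $B'$ be the residue class of $y$ and write $B'=B(c^{D^k})$ with $c\in\BP^1(\BF)$. Since $g$ preserves every class and $(f^k)^{-1}(B')=B(c)$, we have
\[
S_j\cap B'\;=\;f^k\bigl(g^j(O\cap B(c))\bigr)\qquad\text{for all }j\,.
\]
Hence $m:=\#(O\cap B(c))$ is positive and every $S_j$ meets $B'$. The set $O\cap B(c)$ is a union of fibers of $f^k|_O$, and so
\[
m'\;:=\;\#(S_0\cap B')\;=\;m\,n_k/n_0\,.
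\]
Altogether $B'$ contains at least $\max\{\ell,\,m'-1\}$ points of $S(x)$ other than $y$.

Put $\delta:=\frac1{em}$. By Lemma~\ref{LemDistance} and \eqref{EqG}, every point $u$ of any of the sets $g^j(O\cap B(c))$ satisfies $v(u,c)\ge\delta$. Therefore any two of these points have proximity at least $\delta$, and Lemma~\ref{LemContraction}(c) applies to any two points of $S(x)\cap B'$. The quantity which enters there is
\[
D^k\delta\;=\;\frac{D^k}{em}\;=\;\frac{D^kn_k}{e\,n_0\,m'}\;=\;\frac{\mu_k}{m'}\,.
\]
All proximities are non-negative, so it suffices to sum over $z\in B'$. We distinguish two cases.

\medskip\noindent
Case 1: $m'\le\ell^2$. Then $D^k\delta\ge D^\ell$ by \eqref{EqK}. So there are at least $\ell$ points $z\ne y$ with $v(y,z)\ge\ell+1$, and the sum exceeds $\ell^2$.

\medskip\noindent
Case 2: $m'\ge\ell^2+1$. Then $m'\ge2$, and the sum is at least
\[
(m'-1)\cdot\min\{1,\,\mu_k/m'\}\;\ge\;\min\{m'-1,\,\mu_k/2\}\;\ge\;\ell^2\,,
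\]
because $\mu_k\ge\ell^2D^\ell\ge2\ell^2$.
\end{proof}

Comparing this with Proposition~\ref{PropGlobal} gives the explicit form of our results.

\begin{Theorem}\label{ThmExplicit}
Let $f$ be as in \ref{PointSetup} and put $b:=8(D-1)\,c_F/\log q_v$. Let $L/K$ be a Galois extension, unramified at $v$, such that $\rho|_L$ lies in the center of $\Gal(L/K)$. Then every $x\in\BP^1(K^\alg)$ which is not preperiodic satisfies
\[
\hh_f(x)\;\ge\;\frac{\log q_v}{8\,d}\cdot D^{-5-2b-2\sqrt{b\log_Dd_\sep}}\,,
\]
where $d=[L(x):L]$ and $d_\sep=[L(x):L]_\sep$.
\end{Theorem}

\begin{proof}
We may replace $L$ by a subfield which is finite and Galois over $K$ and contains the coefficients of the minimal polynomial of $x$ over $L$. This preserves $d$, $d_\sep$ and the hypothesis on $\rho$. We are then in the situation of \ref{PointS} with $n_0=d_\sep$. We choose
\[
s\;:=\;\sqrt{b\log_Dn_0}\qquad\text{and}\qquad\ell\;:=\;\lceil s+b+1\rceil\,,
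\]
and we put $S:=S(x)$ and $N:=\#S$.

Let $\eta\in\sG_K$. The point $\eta x$ has the orbit $\eta O$ under $\sG_L$, and it has the same numbers $e$, $n_j$ and $k$ as $x$. Since $\rho|_L$ is central, $\eta\rho^{-j}$ and $\rho^{-j}\eta$ differ by an element of $\sG_L$. So they have the same effect on the $\sG_L$-stable set $f^{k+j}(O)$. This shows that $\eta S=S(\eta x)$. Proposition~\ref{PropLocal}, applied to $\eta x$, now gives
\[
\sum_{y\ne z\in\eta S}v(y,z)\;\ge\;N\ell^2\qquad\text{for every }\eta\,.
\]
We insert this and \eqref{EqSize} into Proposition~\ref{PropGlobal} and divide by $N$. The result is
\begin{equation}\label{EqFinal}
\ell^2\log q_v\;\le\;4\ell^2D^{2\ell+1}d\,\hh(x)\;+\;\tfrac12\,b\,\lceil\log_DN\rceil\log q_v\,.
\end{equation}
By \eqref{EqSize} and $\log_D(\ell+1)\le\ell$ we have $\lceil\log_DN\rceil\le\log_Dn_0+\ell+1$. Moreover $\ell(\ell-b)\ge(s+b+1)(s+1)\ge s^2+b$. Therefore
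\[
b\,\lceil\log_DN\rceil\;\le\;s^2+b\ell+b\;\le\;\ell^2\,.
\]
So the last term of \eqref{EqFinal} is at most half of its left side, and we conclude that $8D^{2\ell+1}d\,\hh(x)\ge\log q_v$. It remains to note that $2\ell+1\le2s+2b+5$.
\end{proof}

We can now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{ThmMaps}]
Let $m\ge1$ be such that the $m$-th power of a Frobenius element at $v$ is central in $\Gal(L/K)$. All Frobenius elements at $v$ are conjugate, so this holds for each of them. Passing to an iterate of $f$ changes neither $\hh_f$ nor the set of preperiodic points. By Lemma~\ref{LemIterate} we may therefore assume that $f$ is as in \ref{PointSetup} and that $D$ is a power of $q_v^m$. Then $\rho|_L$ is central, and Theorem~\ref{ThmExplicit} gives the claim with $c=\frac18D^{-5-2b}\log q_v$ and any positive $C\ge2\sqrt{b\log D}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmDrinfeld}]
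The class group of $A$ is finite, so some positive power of $\Fp$ has a generator $a$. The reduction of $\phi_a$ has the same degree as $\phi_a$ and has no non-zero root. Hence it is a monomial, whose degree is a power of $p$. So $\phi_a$ is of Frobenius type at $v$. By Lemma~\ref{LemIterate} we may replace $a$ by a power and assume that $\phi_a\equiv X^D$ modulo $\pi$, with $D=q_v^m$ for some $m\ge1$. We have $\hh_\phi=\hh_{\phi_a}$, and non-torsion points are not preperiodic for $\phi_a$. The first assertion is thus the case $L=K$ of Theorem~\ref{ThmMaps}.

For the second assertion we must show that the given field $L$ is central at $v$. This is clear for its abelian part. Let $a'\in A\smallsetminus\Fp$. The polynomial $\phi_{a'}\in\CO_v[X]$ has a unit as leading coefficient, and its derivative is the unit $a'$. So its roots are integral, generate an extension unramified at $v$, and have distinct reductions. Both $\rho$ and $\phi_a$ map the set of these roots into itself, and both induce $c\mapsto c^D$ on the reductions. Hence they agree on the roots. Since $\phi_a$ has coefficients in $K$, it commutes with $\sG_K$. Therefore $\rho$ commutes with every element of $\sG_K$ on a set of generators of $L$, and $\rho|_L$ is central. Theorem~\ref{ThmMaps} applies and finishes the proof.
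\end{proof}

\begin{Remark}
At a place of good reduction which is not supersingular, $\phi_a$ still contracts the residue classes for $a\in\Fp$. What fails is \eqref{EqG}. The conjugates of $x$ and of $\phi_a(x)$ then need not share any residue class, and the argument gives no bound.
\end{Remark}

\appendix

\section{Appendix: Iterates and Local Heights}\label{Appendix}

We include proofs of two standard facts which were used above.

\begin{Lemma}\label{LemIterate}
Let $f$ be of Frobenius type at $v$ and let $m\ge1$. Then some iterate of $f$ has as its degree a power $D$ of $q_v^m$, and is given by a pair of forms which satisfies \eqref{EqNormalized}.
\end{Lemma}

\begin{proof}
Every iterate of $f$ is again of Frobenius type at $v$, and its reduction is the corresponding iterate of the reduction $\bar f$. The degree of $f$ is a power of $p$, so after iterating we may assume that it is a power $D_0$ of $q_v^m$. Being purely inseparable, $\bar f$ has the form $z\mapsto\gamma(z^{D_0})$ with $\gamma\in\PGL_2(\BF_v)$. The map $z\mapsto z^{D_0}$ commutes with $\gamma$. If $n$ is the order of $\gamma$, then $f^n$ reduces to $z\mapsto z^D$ with $D=D_0^n$. Multiplying the two forms which define $f^n$ by a unit of $\CO_v$ gives \eqref{EqNormalized}.
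\end{proof}

\begin{Lemma}\label{LemLocalHeights}
Let $F$ and $f$ be as in \ref{PointSetup}.
\begin{enumerate}
\item The limit $H_w$ of Definition~\ref{DefCF} exists and satisfies $H_w\circ F=D\,H_w$. The function $H_w-\log\|\cdot\|_w$ is bounded. It vanishes if $F$ has coefficients in $\CO_w$ and $\Res(F_0,F_1)\in\CO_w^\times$, which is the case for $w=v$ and for almost all $w$.
\item Every $\sG_K$-orbit $\Sigma\subset\BP^1(K^\alg)$ satisfies $\sum_w\sum_{y\in\Sigma}H_w(\tilde y)=\sum_{y\in\Sigma}\hh_f(y)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Put $u_w(z):=\log\|F(z)\|_w-D\log\|z\|_w$. It is bounded above by the ultrametric inequality. For $i=0,1$ there are identities
\[
\Res(F_0,F_1)\cdot X_i^{2D-1}\;=\;E_{i0}F_0+E_{i1}F_1\,,
\]
where the $E_{ij}$ are forms of degree $D-1$ whose coefficients are integer polynomials in those of $F$. They show that $u_w$ is also bounded below. Under the stated condition on $w$ both bounds are zero. All assertions now follow from
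\[
H_w(z)\;=\;\log\|z\|_w+\sum_{n\ge0}D^{-n-1}u_w\bigl(F^{(n)}(z)\bigr)\,.
\]

\noindent
(b) For $y\in\Sigma$ the vector $F^{(n)}(\tilde y)$ is the standard representative of $f^n(y)$ multiplied by a scalar $\lambda_y\ne0$. The product of the $\lambda_y$ is fixed by $\sG_K$. The map $f^n$ sends $\Sigma$ onto a $\sG_K$-orbit with fibers of equal size. So \eqref{EqProduct} gives
\[
\sum_w\sum_{y\in\Sigma}\log\|F^{(n)}(\tilde y)\|_w\;=\;\sum_{y\in\Sigma}h\bigl(f^n(y)\bigr)\,.
\]
We divide by $D^n$ and let $n$ tend to infinity. By (a) the terms on the left vanish outside a finite set of places which does not depend on $n$, so the limit may be taken term by term.
\end{proof}

\end{document}
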